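\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\title{Bounds on buoyancy driven flows between Lipschitz boundaries, uniform in curvature and friction}
\author{Claude}
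\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Nusselt number of two-dimensional Rayleigh-B\'enard convection between two periodic Lipschitz walls, under Navier-slip conditions with an arbitrary measurable friction coefficient $0\le\alpha\le\infty$. For all $\Ra\ge1$ and all Prandtl numbers we prove
\[
\Nu\le C\,\Ra^{\frac12}\min\{\Ra,1+\Pra\}^{-\eps_0},
\]
where $C$ and $\eps_0>0$ depend only on the Lipschitz constant and the period. If the bottom wall is $C^1$, has finite total curvature, or has small slope (depending on $\eps>0$), then at large Prandtl number
\[
\Nu\le C_\eps\,\Ra^{\frac25+\eps},
\]
again uniformly in $\alpha$. This improves the $\Ra^{\frac37}$ bound and the interpolation bounds of Bleitner and Nobili, and removes their smallness and smoothness assumptions on curvature and friction.
\end{abstract}

\section{Introduction}
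We study the Boussinesq equations for a velocity $u=(u_1,u_2)$, a temperature $T$ and a pressure $p$,
\begin{align}
\frac1\Pra(u_t+u\cdot\nabla u)-\Delta u+\nabla p&=\Ra\,Te_2,\tag{NS}\label{NS}\\
\nabla\cdot u&=0,\tag{DF}\\
T_t+u\cdot\nabla T-\Delta T&=0,\tag{AD}\label{AD}
\end{align}
in the channel $\Omega=\{x\in\TT\times\R\mid h^-(x_1)<x_2<h^+(x_1)\}$, where $\TT=\R/\Gamma\mathbb Z$. The walls $\gamma^\pm$ are the graphs of $h^\pm$, and our standing assumption is
\begin{equation}\label{walls}
\|(h^\pm)'\|_\infty\le L,\qquad \min(h^+-h^-)=1 .
\end{equation}
We prescribe $T=1$ on $\gamma^-$, $T=0$ on $\gamma^+$, and the Navier-slip conditions
\begin{equation}\label{BC}
u\cdot n=0,\qquad \tau\cdot\D u\,n+\alpha\,u\cdot\tau=0\qquad\text{on }\gamma^-\cup\gamma^+ .
\end{equation}
Here $n$ is the outward normal, $\tau$ the tangent and $\D u$ the symmetric gradient. The friction coefficient is any measurable function $\alpha:\partial\Omega\to[0,\infty]$, with $\alpha=\infty$ meaning no slip. The Nusselt number is
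\[
\Nu=\limsup_{t\to\infty}\frac1t\int_0^t\frac1{|\Omega|}\int_\Omega|\nabla T|^2 .
\]
For smooth walls this equals the mean heat flux through $\gamma^-$ \cite[Proposition 2.1]{BN24a}.

Let us first recall what is known for flat plates. Without slip, Doering and Constantin \cite{DC96} proved $\Nu\lesssim\Ra^{\frac12}$, and Choffrut, Nobili and Otto \cite{CNO16} proved $\Nu\lesssim\Ra^{\frac13}+(\Ra/\Pra)^{\frac12}$ up to logarithms. For stress-free plates in two dimensions, Whitehead and Doering \cite{WD11} obtained the exponent $\frac5{12}$. Ding, Jin, Li and Wen \cite{DJLW26} recently lowered it to $\frac25$. A constant friction coefficient was treated in \cite{DNN22,BN24b}. At $\Pra=\infty$, Seis \cite{S26} obtained the exponent $\frac5{12}$ uniformly in that constant, with improvements for large friction.

For rough no-slip walls, Goluskin and Doering \cite{GD16} proved $\Nu\lesssim\Ra^{\frac12}$. The conditions \eqref{BC} on curved walls were studied by Bleitner and Nobili \cite{BN24a}. Their main theorem assumes $h^+=1+h^-\in W^{3,\infty}$ and $\alpha\in W^{1,\infty}$ with $\underline\alpha=\inf\alpha>0$. It also assumes that the curvature $\kappa$ is pointwise dominated in terms of $\alpha$ and that $\|\alpha+\kappa\|_\infty$ is small. It gives $\Nu\lesssim\Ra^{\frac37}$ for $\Pra\ge\Ra^{\frac57}$, and bounds between $\Ra^{\frac5{12}}$ and $\Ra^{\frac12}$ for $\Pra\ge\underline\alpha^{-\frac32}\Ra^{\frac34}$. Bleitner \cite{B24} later proved $\Nu\lesssim\Ra^{\frac5{12}}+\Pra^{-\frac16}\Ra^{\frac12}$ for smooth walls and smooth positive friction.

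These proofs for curved slip walls use the boundary value $-2(\alpha+\kappa)u\cdot\tau$ of the vorticity, so their constants depend on $\alpha$ and $\kappa$. They do not cover corners, and they degenerate when the roughness is refined as $\Ra$ grows. Tuning the roughness matters in practice: in no-slip simulations it produces exponents close to $\frac12$ over some range of $\Ra$ \cite{TSW17,ZSVL17}.

Our first result needs no assumption beyond \eqref{walls}.

\begin{theorem}\label{thm1}
There are $\eps_0=\eps_0(L)>0$ and $C=C(L,\Gamma)$ such that, for all walls satisfying \eqref{walls}, all measurable $\alpha:\partial\Omega\to[0,\infty]$, all $\Ra\ge1$ and all $\Pra>0$, every weak solution with $u_0\in L^2$ and $0\le T_0\le1$ satisfies
\[
\Nu\le C\,\Ra^{\frac12}\min\{\Ra,1+\Pra\}^{-\eps_0}.
\]
\end{theorem}

Thus, if $\Pra\ge\Ra^\mu$ for some $\mu>0$, the Kraichnan-Spiegel exponent $\frac12$ is excluded for walls of bounded slope, even when shape and friction are redesigned for each $\Ra$. The same conclusion for $\mu=0$ would include the open problem of flat no-slip plates at fixed Prandtl number.

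For an explicit exponent we need the bottom wall to be nearly straight at most places on small scales. We write $h=h^-$ and set
\[
\beta(a,r)=\frac1r\inf_{l\text{ affine}}\ \sup_{|x_1-a|\le r}|h(x_1)-l(x_1)| .
\]
Let $\lambda_1\ge0$ be the lowest eigenvalue of the Stokes operator with the conditions \eqref{BC}, and let $\lambda=\min\{1,\lambda_1\}$. We will see that
\begin{equation}\label{lambda}
\lambda\ge c(L,\Gamma)\min\{1,\ \underline\alpha+(\osc h)^2\}.
\end{equation}

\begin{theorem}\label{thm2}
For every $\eps>0$ there is $\vartheta=\vartheta(L,\eps)>0$ with the following property. In the setting of Theorem \ref{thm1}, suppose that $P:=\sqrt\lambda\,\Pra>0$ and that
\begin{equation}\label{flat}
\big|\{a\in\TT\mid\beta(a,r)>\vartheta\}\big|\le K\sqrt r\qquad\text{for all }0<r\le1 .
\end{equation}
Then, with $C=C(L,\Gamma,K,\eps)$,
\begin{equation}\label{main}
\Nu\le C\,\Ra^{\eps}\Big(\Ra^{\frac25}+P^{-\frac16}\Ra^{\frac12}+P^{-\frac25}\Ra^{\frac35}\Big).
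\end{equation}
In particular $\Nu\le C\Ra^{\frac25+\eps}$ for $P\ge\Ra^{\frac35}$.
\end{theorem}

Condition \eqref{flat} holds with $K=0$ if $\|h'\|_\infty\le\vartheta$, whatever the curvature. It holds for every $\vartheta$, with a suitable $K$, if $h$ is piecewise $C^1$. It also holds if $h''$ is a finite measure, because $\beta(a,r)\le|h''|((a-r,a+r))$. Hence saw-tooth and polygonal profiles are allowed. By \eqref{lambda}, for a fixed non-constant $h$ of this kind, $\Nu\le C\Ra^{\frac25+\eps}$ holds for $\Pra\ge\Ra^{\frac35}$ with one constant for all friction coefficients and all initial data.

Under the hypotheses of \cite[Theorem 1.2]{BN24a} one has $\|\kappa\|_\infty\le1$, so that $K=K(L,\Gamma,\eps)$. Then \eqref{main} replaces both interpolation bounds of that theorem by $C\Ra^{\frac25+\eps}$. It replaces the third bound, which is at least of order $\underline\alpha^{-\frac12}\Ra^{\frac37}$, by $C\underline\alpha^{-\frac15}\Ra^{\frac25+\eps}$.

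We do not know whether \eqref{main} holds without \eqref{flat} or without the factor $\Ra^\eps$, and we do not claim that $\frac25$ is optimal. For flat stress-free plates \cite{DJLW26} is stronger, and so is \cite{B24} for fixed smooth data and $1\ll\Pra\le\Ra^{\frac12}$.

The proofs avoid the enstrophy balance. In a box at the wall, either the velocity is at most comparable to its oscillation, or the fluid slides almost uniformly. In the first case we gain from one scale to the next by a Caccioppoli inequality. In the second case the strain may be large, but it comes from streamlines bending along the wall, which carries little heat. Section \ref{sec:local} combines both cases in one decay estimate.

Several tools are borrowed. We use the background field method \cite{DC96}, and we treat inertia as a force that is only integrable in time, as in \cite{CNO16}. The exponent $\frac25$ arises from interpolating between the dissipation and the bounded buoyancy force, as in \cite{DC01,DJLW26}. The iteration is modelled on hole filling and on the compactness method \cite{AL87}, which was applied to rough no-slip walls in \cite{HP20}. The effective friction created by roughness is studied in \cite{BFN10}. Test functions adapted to streamlines are classical for steady flows \cite{FP94}.

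\section{Preliminaries}
Constants $c,C$ may depend on $L$, $\Gamma$ and the exponents in the statement at hand, and on $K$ when \eqref{flat} is assumed. They never depend on $\alpha$, $\Ra$, $\Pra$ or the initial data. The Korn, Poincar\'e, Sobolev, trace and extension inequalities that we use are uniform in the class \eqref{walls}. We normalize $h(0)=0$, so that $|x_2|\le C$ in $\Omega$.

Set
\[
\cA(v,w)=2\int_\Omega\D v:\D w+2\int_{\partial\Omega}\alpha\,v\cdot w,\qquad\cA(v)=\cA(v,v).
\]
Let $\cV$ be the space of divergence-free $v\in H^1(\Omega)^2$ with $v\cdot n=0$ and $\cA(v)<\infty$. The Stokes operator $A$ is the self-adjoint operator of this form on the $L^2$-closure of $\cV$, and $\mathbb P$ is the orthogonal projection onto that closure. Since $\int v_2=\int v\cdot\nabla x_2=0$, the mean of $v\in\cV$ has the form $Ue_1$. Rotations are not periodic, so Korn's inequality gives
\begin{equation}\label{korn}
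\|v-Ue_1\|_{H^1}\le C\cA(v)^{\frac12}.
\end{equation}
By the min-max principle, the second eigenvalue of $A$ is therefore at least $c$.

We write $v=\curl\psi=(\partial_2\psi,-\partial_1\psi)$ with $\psi=0$ on $\gamma^-$. By \eqref{korn}, the oscillation of $\psi-Ux_2$ is at most $C\cA(v)^{\frac12}$, hence so is $|U|\osc h$. The trace inequality gives $\min\{1,\underline\alpha\}U^2\le C\cA(v)$. This proves \eqref{lambda}.

Let $z=x_2-h(x_1)$. The coordinates $(x_1,z)$ are bi-Lipschitz and preserve area. The function $v\cdot\nabla z=v_2-h'v_1$ vanishes on $\gamma^-$, so on almost every vertical line
\begin{equation}\label{normal}
v\cdot\nabla z=-(\partial_1+h'\partial_2)\psi,\qquad|v\cdot\nabla z|\le C\int_0^z|\nabla v|\,dz' .
\end{equation}

A weak solution has $u\in L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}\cV$ and $T\in L^2_{\rm loc}H^1$, with the prescribed traces and $0\le T\le1$. It satisfies \eqref{NS} tested with $\cV$ and \eqref{AD} tested with $H^1_0$. As usual in two dimensions, such solutions exist and obey
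\begin{equation}\label{balance}
\frac1{2\Pra}\frac d{dt}\|u\|_2^2+\cA(u)=\Ra\int_\Omega Tu_2 .
\end{equation}
It follows that $\|u(t)\|_2$ and $\int_t^{t+1}\cA(u)$ are bounded in $t$. (If $\lambda=0$, the walls are flat and stress-free, $\int u_1$ is conserved, and one uses \eqref{korn}.)

We denote by $\la\cdot\ra$ the average over a long interval $(0,t_*)$, and $o(1)$ refers to $t_*\to\infty$. It suffices to bound
\[
\cN=\la\|\nabla T\|_2^2\ra
\]
for all large $t_*$. The boundary values of $T$ imply $\cN\ge c$.

\begin{proposition}\label{prop:flux}
Let $\eta\in H^1(\Omega)$ have the boundary values of $T$, and let $0\le\eta\le1$. Then
\[
\cN\le\|\nabla\eta\|_2^2-2\Big\la\int_\Omega Tu\cdot\nabla\eta\Big\ra+\frac C{t_*}.
\]
\end{proposition}
\begin{proof}
Testing \eqref{AD} with $T-\eta$ gives
\[
\frac d{dt}\int_\Omega\Big(\frac{T^2}2-T\eta\Big)+\|\nabla T\|_2^2=\int_\Omega\nabla T\cdot\nabla\eta-\int_\Omega Tu\cdot\nabla\eta .
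\]
Average in time and use Young's inequality.
\end{proof}

\section{A-priori bounds}
\subsection{A-priori estimate for the velocity}

\begin{lemma}\label{lem:energy}
For large $t_*$ one has $\la\cA(u)\ra\le C\Ra\,\cN$ and $\cN\le C\Ra^{\frac12}$.
\end{lemma}
\begin{proof}
Let $g\ge0$ be a step function on $[0,1]$. Testing \eqref{AD} with $\int_0^Tg-T\int_0^1g$ gives
\begin{equation}\label{levels}
\Big\la\int_\Omega g(T)|\nabla T|^2\Big\ra\le\Big(\cN+\frac C{t_*}\Big)\int_0^1g .
\end{equation}
Next let $b_k(s)=\min\{1,ks,k(1-s)\}$ and $B_k(s)=\int_0^sb_k$. Testing with $x_2b_k(T)$ gives
\[
\int_\Omega B_k(T)u_2=\frac d{dt}\int_\Omega x_2B_k(T)+\int_\Omega x_2b_k'(T)|\nabla T|^2+\int_\Omega b_k(T)\partial_2T .
\]
We average, apply \eqref{levels} with $g=|b_k'|$, and let $k\to\infty$. The result is $\la\int Tu_2\ra\le C\cN$, so \eqref{balance} proves the first claim. For $\eta=(1-z/\delta)_+$, Proposition \ref{prop:flux} and \eqref{normal} now give $\cN\le C\delta^{-1}+C(\delta\Ra\,\cN)^{\frac12}$. Take $\delta=\Ra^{-\frac12}$.
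\end{proof}

\subsection{A-priori estimate for the inertial force}
The next lemma is used only for Theorem \ref{thm2}.

\begin{lemma}\label{lem:inertia}
Let $P\ge1$, $\nu>0$ and $D=\Ra\,\cN$. There are $v\in L^2_{\rm loc}\cV$ and $f_0$ with $Av=\mathbb P(\Ra\,Te_2+f_0)$ such that, for large $t_*$,
\[
\la\|u-v\|_2\ra\le C,\qquad\la\|\nabla v\|_2\ra\le C\sqrt D,\qquad
\la\|f_0\|_2\ra\le C\Ra^\nu\sqrt D\Big(1+\sqrt{\frac\Ra P}+\frac{\sqrt D}P\Big).
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection in $L^2$ onto the eigenfunctions of $A$ with eigenvalue at most $\Ra^2$. In this proof a prime denotes $\Pra^{-1}\partial_t$. Put
\[
w=\Pi u,\qquad v=w+\Ra\,A^{-1}(\mathbb P-\Pi)(Te_2),\qquad f_0=-w'-\Pra^{-1}\Pi(u\cdot\nabla u).
\]
The equation for $v$ follows from \eqref{NS}. Moreover $\|u-v\|_2\le\Ra^{-1}(\cA(u)^{\frac12}+C)$ and $\cA(v)\le\cA(u)+C$. Lemma \ref{lem:energy} then gives the first two bounds.

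For $q>2$ and $\phi$ in the range of $\Pi$, interpolation gives $\|\phi\|_{2q/(q-2)}\le C\Ra^{2/q}\|\phi\|_2$. Also $\|u\|_q\le C\|u\|_{H^1}\le C(\cA(u)/\lambda)^{\frac12}$. By duality,
\begin{equation}\label{nonlin}
\Pra^{-1}\la\|\Pi(u\cdot\nabla u)\|_2\ra\le C\Ra^{\frac2q}D/P .
\end{equation}
Let $d$ be the vertical distance to $\partial\Omega$ and $\chi=\min\{1,\Ra\,d\}$. Then $w'+Aw=b+r$, where
\[
b=\Ra\,\Pi(\chi Te_2),\qquad r=\Ra\,\Pi((1-\chi)Te_2)-\Pra^{-1}\Pi(u\cdot\nabla u).
\]
The first term of $r$ has norm at most $C\sqrt\Ra\le C\sqrt D$. To estimate $b'$, we test \eqref{AD} with $\chi\phi_2$. We use \eqref{korn} and the trace bound $\|g\|_{L^2(d<1/\Ra)}\le C\Ra^{-\frac12}\|g\|_{H^1}$ for $g=u$ and $g=\phi_2$. This gives
\[
|(b',\phi)|\le C\frac\Ra\Pra\big(\|u\|_{H^1}+\sqrt\Ra\,\|\nabla T\|_2\big)\cA(\phi)^{\frac12}.
\]
Hence $\la\|A^{-\frac12}b'\|_2\ra\le Ck^2\sqrt D$ with $k=(\Ra/P)^{\frac12}$.

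On the range of $\Pi$ set $B=A+kA^{\frac12}$ and $y=b-Bw$. Then
\[
w'=y+r+kA^{\frac12}w,\qquad y'+By=B\big(B^{-1}b'-r-kA^{\frac12}w\big).
\]
All eigenvalues of $B$ are positive, and all but at most one lie in $[c,2\Ra^2]$. Therefore $\int_0^\infty\|Be^{-sB}\|\,ds\le C\log(2\Ra)$. Since $\|B^{-1}b'\|_2\le k^{-1}\|A^{-\frac12}b'\|_2$, Duhamel's formula yields
\[
\la\|w'\|_2\ra\le C\log(2\Ra)\big(k\sqrt D+\la\|r\|_2\ra\big)+o(1).
\]
We conclude by \eqref{nonlin} with $2/q<\nu$.
\end{proof}

\subsection{A-priori estimates near the boundary}\label{sec:local}
For $r\le r_0:=\frac18\min\{1,\Gamma\}$ we define the box
\[
Q=Q(a,r)=\{|x_1-a|<r,\ 0<z<r\},\qquad 2Q=Q(a,2r).
\]
A bar denotes the mean over the box in question. All estimates on a single box are scale invariant, and their constants do not depend on $\Gamma$.

Our fields take values in a real separable Hilbert space $\cH$, whose norm we also write $|\cdot|$. Later $\cH$ will be $\R$ or a space of functions of time. We call $v=\curl\psi$ \emph{admissible} in $Q$ if $\psi\in H^2(Q;\cH)$ vanishes on $\gamma^-$ and $\int_{\gamma^-\cap\partial Q}\alpha|v|^2<\infty$. A \emph{test field} is a real admissible field whose stream function vanishes near the top and the sides of $Q$. Extended by zero, it belongs to $\cV$. An admissible $v$ is a \emph{solution with force} $f\in L^{3/2}(Q;\cH^2)$ if $\cA(v,\phi)=\int f\cdot\phi$ in $\cH$ for all test fields $\phi$.

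We set
\begin{gather*}
S(v,Q)=\big(\overline{|v|^2}\big)^{\frac12},\qquad E(v,Q)=\|\nabla v\|_{L^2(Q)},\\
m(v,Q)=\frac1r\|\nabla v\|_{L^1(Q)},\qquad F(Q)=r^2\big(\overline{|f|^{3/2}}\big)^{\frac23},
\end{gather*}
and omit the arguments when they are clear. The Sobolev-Poincar\'e inequality and \eqref{normal} give
\begin{equation}\label{poinc}
S(v-\bar v)\le Cm\le CE,\qquad|\bar v_2-\overline{h'}\,\bar v_1|\le Cm,\qquad S\le C(|\bar v_1|+m).
\end{equation}
By the trace theorem, the mean of $|v-\bar v|$ over any line $x_1=\text{const}$ or $z=\text{const}$ in $Q$ is also at most $Cm$. If $Q'\subset Q$ are boxes whose sizes have ratio $M$, a chain of doubling boxes gives
\begin{equation}\label{chain}
|S(Q')-S(Q)|\le C\log(2M)\,E(Q).
\end{equation}

For $0\ne\xi\in\cH$ let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. The quantity that we iterate is
\[
X=X_1+X_2,\qquad X_1(Q)=\min_{|\xi|=1}S(\Pi_\xi v,Q),\qquad X_2(Q)=\frac{E(Q)^2}{S(Q)+E(Q)},
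\]
with $0/0=0$. The minimum is attained at a top eigenvector of the second moment operator of $v$ on $\cH$. The term $X_1$ vanishes when $v$ is a fixed flow pattern multiplied by a function of time. The term $X_2$ is much smaller than $E$ when the fluid slides.

\begin{lemma}\label{lem:cacc}
For admissible $v$ one has $X(Q)\le CE(Q)$, and $X(Q')\le C_MX(Q)$ for boxes as in \eqref{chain}. If $v$ is a solution in $2Q$, then
\begin{equation}\label{cacc}
E(Q)\le C(S+F)(2Q),\qquad X(Q)\le C(m+F)(2Q).
\end{equation}
\end{lemma}
\begin{proof}
Choosing $\xi$ with $\Pi_\xi\bar v_1=0$ and applying \eqref{poinc} to $\Pi_\xi v$, we get $X_1\le Cm$. Clearly $X_2\le E$ and $X_1(Q')\le MX_1(Q)$. Let $C_M$ be large. If $S(Q)\le C_ME(Q)$, then $X_2(Q')\le E(Q)\le(1+C_M)X_2(Q)$. Otherwise \eqref{chain} gives $S(Q')\ge S(Q)/2$, and $X_2(Q')\le4X_2(Q)$.

For \eqref{cacc}, let $S,m,F$ refer to $2Q$. Take a cutoff $\zeta$ that equals $1$ on $Q$ and vanishes near the top and the sides of $2Q$, with $|\nabla^k\zeta|\le Cr^{-k}$. We test componentwise with $\curl(\zeta^4\psi)$. On $\gamma^-$ this field equals $\zeta^4v$, so the friction term is nonnegative. For $I=\|\zeta^2\D v\|_2$ we obtain
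\[
I^2\le C\int_{2Q}\zeta^2|\D v|\Big(\frac{|v|}r+\frac{|\psi|}{r^2}\Big)+CF(I+S).
\]
Here we bounded $\zeta^2v$ and $\psi$ in $L^3$ by the Korn and Sobolev inequalities. Since $|\psi|\le\int_0^z|v|\,dz'$, the integral is at most $CIS$. Splitting $v=\bar v+(v-\bar v)$ shows that it is also at most $C(Sm+Im)$. Korn's inequality gives $E(Q)\le C(I+\min\{S,m\})$. This proves the first estimate in \eqref{cacc}. Together with $S\le S(Q)+Cm$ it also gives
\[
E(Q)^2\le C(m+F)^2+CS(Q)(m+F).
\]
Distinguishing $S(Q)\le m+F$ from $S(Q)>m+F$, we find $X_2(Q)\le C(m+F)$.
\end{proof}

Given $Q=Q(a,r)$ and a large number $M$, we write $Q_b=Q(b,r/M)$ and
\[
[g(b)]_M=\frac Mr\int_{|b-a|<r/8}g(b)\,db .
\]
This plays the role of a sum over the small boxes in the middle of $Q$.

\begin{lemma}\label{lem:linear}
Let $0<\nu\le\frac12$ and $0<\sigma\le2^{-8}$. There are $M_1,C_1,\vartheta>0$, depending on $L,\nu,\sigma$, with the following property. Let $v$ be a solution in $Q=Q(a,r)$, and assume $\beta(a,r)\le\vartheta$ if $\nu<\frac12$. Then for some power of two $M\in[\sigma^{-1},M_1]$,
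\[
[m(v,2Q_b)]_M\le\sigma M^\nu S(v,Q)+C_1F(Q).
\]
\end{lemma}
\begin{proof}
Rescale to $r=1$, $a=0$ and $h(0)=0$. The left-hand side is at most
\[
J_M=2M\int_{\{|x_1|<1/4,\ 0<z<2/M\}}|\nabla v| .
\]

\emph{Case $\nu=\frac12$.} For $j\ge2$ let $d_j$ be the $L^2$-norm of $\nabla v$ on $\{|x_1|<\frac14,\ 2^{-j}<z<2^{1-j}\}$. By \eqref{cacc}, $\sum d_j^2\le C(S+F)^2$. For $M=2^k$ we have
\[
M^{-\frac12}J_M\le C\sum_{j\ge k}2^{\frac{k-j}2}d_j .
\]
As a sequence in $k$, the right-hand side has $\ell^2$-norm at most $C(S+F)$. So among $C\sigma^{-2}$ consecutive values of $k$ there is one for which it is at most $\sigma(S+F)$.

\emph{Case $\nu<\frac12$.} We claim that there is $C_0=C_0(L)$ such that, for each large $M$ and suitable $\vartheta,C_1$ depending on $M$,
\begin{equation}\label{logM}
J_M\le C_0(\log M)\,S+C_1F .
\end{equation}
The lemma then follows by fixing $M$ large. It suffices to treat $\cH=\R$. Indeed, we can apply the real case to finite sums $\sum_ig_i(v,\xi_i)_\cH$, with an orthonormal basis $\xi_i$ and independent standard Gaussians $g_i$, and take expectations.

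Suppose that \eqref{logM} fails. Then there are walls $h_k$ with $\beta(0,1)\to0$, coefficients $\alpha_k$ and solutions $v_k=\curl\psi_k$ such that $S=1$ and $J_M>C_0\log M+kF_k$. By \eqref{cacc}, $J_M\le C_M(1+F_k)$. Hence $F_k\to0$, and $\|\psi_k\|_{H^2(Q(0,1/2))}\le C(L)$.

Along a subsequence, $h_k$ converges uniformly to a linear function. By interior $W^{3,3/2}$ estimates, $\psi_k$ converges in $H^2_{\rm loc}$ above the limiting line to a biharmonic $\psi$ with the same $H^2$ bound. The $\psi_k$ are uniformly H\"older continuous, so $\psi=0$ on the line. For smooth $\zeta\ge0$ vanishing near the top and the sides of $Q(0,\frac12)$, we test with $\curl(\zeta\psi_k)$ and drop the friction term:
\[
\int\D v_k:\D\curl(\zeta\psi_k)\le C_\zeta F_k .
\]
The integrand is $\zeta|\D v_k|^2$ plus terms bounded in $L^{4/3}$. By Fatou's lemma and uniform integrability, $\int\D\curl\psi:\D\curl(\zeta\psi)\le0$. We apply Lemma \ref{lem:flat} of the Appendix on finitely many half discs of radius $c(L)$, and obtain $J_M\le C(L)\log M$ for the limit. Since $\nabla v_k$ is bounded in $L^2$, the integrals $J_M$ converge. This is a contradiction if $C_0>C(L)$.
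\end{proof}

\begin{lemma}\label{lem:step}
Let $0<\nu\le\frac12$. There are $M_2,C_2,\vartheta>0$, depending on $L,\nu$, with the following property. Let $v$ be a solution in $Q=Q(a,r)$, and assume $\beta(a,r)\le\vartheta$ if $\nu<\frac12$. Then for some power of two $M\in[128^{1/\nu},M_2]$,
\[
[X(Q_b)]_M\le\tfrac1{16}M^\nu X(Q)+C_2F(Q).
\]
\end{lemma}
\begin{proof}
We choose small constants $\sigma_1$, $\theta$, $\sigma_2$ in this order, with $\sigma_1,\sigma_2\le128^{-1/\nu}$. Write $S=S(Q)$ and $E=E(Q)$. We may assume $S>0$.

\emph{Case $E\le\theta S$.} Let $\xi$ be optimal for $X_1(Q)$. We decompose $v=\xi g+w$, where $g$ is a real field and $w=\Pi_\xi v$. Then $w$ is a solution with force $\Pi_\xi f$, and $S(w,Q)=X_1(Q)\le C\theta S$. Let $M$ be given by Lemma \ref{lem:linear} for $w$ and $\sigma_1$.

On $Q_b$ we have $|\bar w_1|\le S(w,Q_b)\le MX_1(Q)$. With \eqref{chain}, this gives $S(g,Q_b)\ge(1-CM\theta)S$. For $\theta$ small depending on $\sigma_1$, \eqref{poinc} therefore yields $|\bar g_1|\ge cS$ on $Q_b$. Put
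\[
\xi'=\xi+\frac{\bar w_1}{\bar g_1},\qquad w'=v-\xi'g=w-\frac{\bar w_1}{\bar g_1}\,g .
\]
Then $\Pi_{\xi'}v=\Pi_{\xi'}w'$, and $w_1'$ has mean zero on $Q_b$. By \eqref{poinc},
\[
X_1(Q_b)\le S(w',Q_b)\le Cm(w',Q_b)\le Cm(w,2Q_b)+C\theta MX_1(Q).
\]
Hence $[X_1(Q_b)]_M\le C(\sigma_1M^\nu+\theta M^2)X_1(Q)+C_2F(Q)$. For small $\sigma_1$ and $\theta$, the coefficient of $X_1(Q)$ is at most $\frac1{16}M^\nu$. Moreover $S(Q_b)\ge S/2$, so by Fubini's theorem
\[
[X_2(Q_b)]_M\le\frac2S[E(Q_b)^2]_M\le\frac{4E^2}S\le8X_2(Q)\le\tfrac1{16}M^\nu X_2(Q).
\]

\emph{Case $E>\theta S$.} Now $S\le2\theta^{-2}X_2(Q)$. Let $M$ be given by Lemma \ref{lem:linear} for $v$ and $\sigma_2$. By \eqref{cacc}, $[X(Q_b)]_M\le C\sigma_2M^\nu S+C_2F(Q)$. It suffices to take $\sigma_2\le c\theta^2$.
\end{proof}

We can now prove the decay estimate. The energy alone would give the exponent $\frac12$ in \eqref{decay1}. Define
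\[
\cX(\delta)=\frac1\delta\int_\TT X(Q(b,\delta))\,db .
\]

\begin{proposition}\label{prop:decay}
\leavevmode
\begin{enumerate}
\item There is $\nu_0=\nu_0(L)\in(0,\frac12)$ such that every solution in $Q=Q(a,r)$ satisfies, for $\delta\le r/2$,
\begin{equation}\label{decay1}
\frac1\delta\int_{|b-a|<r/16}X(Q(b,\delta))\,db\le C\Big(\frac r\delta\Big)^{\nu_0}(E+F)(Q).
\end{equation}
\item Let $0<\nu<\frac12$, and assume \eqref{flat} with the $\vartheta$ of Lemma \ref{lem:step}. If $v$ is a solution in every box, then for $\delta,\ell\le r_0$,
\begin{equation}\label{decay2}
\cX(\delta)\le C\delta^{-\nu}\Big((\ell^{-\frac12}+\delta^{-\frac14})\|\nabla v\|_2+\ell^{\frac12}\|f\|_{L^2(z<\ell)}\Big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
For the first claim we use Lemma \ref{lem:step} with exponent $\frac12$. We choose $\nu=\nu_0<\frac12$ with $M_2^{1/2-\nu_0}=2$, and set $F^*(a,r)=F(Q(a,r))$. For the second claim we set $F^*=F+E\,\mathbf 1_{\{\beta>\vartheta\}}$, and on boxes with $\beta>\vartheta$ we simply use $X\le CE$. In both situations every box admits a power of two $M\in[2^8,M_2]$ with $M^\nu\ge8$ and
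\begin{equation}\label{step}
[X(Q_b)]_M\le\tfrac18M^\nu X(Q)+C_3F^*(a,r).
\end{equation}
Let $\Phi(a,r)$ be the left-hand side of \eqref{decay1}. Put
\[
\cF(a,r)=F^*(a,r)+\sum_\rho\frac1\rho\int_{|b-a|<r/4}F^*(b,\rho)\,db,
\]
where $\rho$ runs over those of $r/2,r/4,\dots$ that are at least $\delta$. Fubini's theorem gives
\begin{equation}\label{fubini}
\Phi(a,r)\le8[\Phi(b,r/M)]_M,\qquad F^*(a,r)+[\cF(b,r/M)]_M\le\cF(a,r)
\end{equation}
when $r/M\ge\delta$. We claim that for all $r\ge2\delta$,
\begin{equation}\label{induct}
\Phi(a,r)\le C_4(r/\delta)^\nu\big(X(Q(a,r))+C_3\cF(a,r)\big).
\end{equation}
For $r\le2M_2\delta$ this follows from Lemma \ref{lem:cacc} and fixes $C_4$. For larger $r$, assume it at all sizes between $2\delta$ and $r/2$. Then \eqref{step} and \eqref{fubini} give
\[
\Phi(a,r)\le8M^{-\nu}C_4(r/\delta)^\nu\big(\tfrac18M^\nu X(Q(a,r))+C_3\cF(a,r)\big),
\]
which closes the induction.

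If $F^*=F$, H\"older's inequality bounds the term of $\cF$ with index $\rho$ by $C(\rho/r)^{\frac13}F(Q)$. This proves \eqref{decay1}.

For \eqref{decay2}, note that $X\le CE$ implies $\cX(\rho)\le C\rho^{-\frac12}\|\nabla v\|_2$. This settles the case $\delta>\ell/2$. Otherwise we integrate \eqref{induct}, with $r=\ell$, over $a\in\TT$ and divide by $\ell$. For $\rho\le\ell$, the Cauchy-Schwarz inequality and \eqref{flat} give
\[
\frac1\rho\int_\TT F^*(b,\rho)\,db\le C\rho^{\frac12}\|f\|_{L^2(z<\ell)}+C\rho^{-\frac14}\|\nabla v\|_2 .
\]
Summing over $\rho=\ell,\ell/2,\dots$ down to $\delta$ completes the proof.
\end{proof}

\section{Upper bounds on the Nusselt number}
\subsection{Proof of Theorem \ref{thm1}}
By Lemma \ref{lem:energy} we may assume that $R=\min\{\Pra,\Ra^{\frac14}\}$ exceeds any given constant. Inertia need not be small where the fluid slides rapidly, so we will treat the parts of the wall that allow rapid sliding separately.

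\medskip
\textbf{Step 1: Rescaling.} We will choose large exponents $k_1,k_2,k_3$, in this order and depending only on $L$. Set $\delta=\Ra^{-\frac12}R^{1/(8k_3)}$, and replace $u,T$ by $\delta u(\delta x,\delta^2t)$, $T(\delta x,\delta^2t)$. This preserves $\Pra$, $L$, $\cN$, the flux in Proposition \ref{prop:flux} and the inequality $\|\nabla v\|_2^2\le C\cA(v)$. It multiplies $\cA(u)$ by $\delta^2$. The period becomes $\Gamma/\delta$, boxes of size up to $r_0/\delta\ge R$ are available, and the buoyancy coefficient becomes $\Ra\,\delta^3\le R^{-1}$.

Choose $\ell\in[\frac12R^{1/k_3},R^{1/k_3}]$ dividing the period, and put
\[
\theta=\ell^{-k_1},\qquad\ell_1=\ell^{k_2}.
\]
We write $O^*(s)$ for a quantity bounded by $C\ell^ks$, where $k$ is an absolute constant. Let $\eta=\eta_0(z)$, where $\eta_0$ is a fixed smooth function that decreases from $1$ to $0$ on $[\frac13,\frac23]$ and is constant on either side. We will prove
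\begin{equation}\label{goal}
\Big|\Big\la\int Tu\cdot\nabla\eta\Big\ra\Big|\le C\ell^{-\frac12}\cD+o(1),\qquad\cD=\frac\Gamma\delta+\cN+\la\cA(u)\ra .
\end{equation}
In the new units, Lemma \ref{lem:energy} gives $\cD\le C\delta^{-1}+C\ell^{\frac14}\cN$. So \eqref{goal} and Proposition \ref{prop:flux} imply $\cN\le C/\delta$ for large $R$. This is the theorem, with $\eps_0=1/(32k_3)$.

\medskip
\textbf{Step 2: Mollification.} Let $\rho$ be a standard even mollifier on $\R^2$ of radius $1/\ell$. For $q\in[\frac13,\frac23]$ and a horizontal position $p$ define
\[
g_\rho(p,q)=\int\rho(x_1-p,z-q)\,g\,dx,\qquad\Theta=T_\rho,\qquad W=(u\cdot\nabla z)_\rho .
\]
If $u=\curl\psi$, then $W=-\partial_p\psi_\rho$ by \eqref{normal}. Mollifying $T$, multiplying by $\eta_0'$ and mollifying again reproduces $T\eta_0'$ up to an $L^2$-error $C\ell^{-1}\|T\|_{H^1(z<1)}$. By \eqref{normal}, the flux in \eqref{goal} therefore differs from $\la\iint\Theta W\eta_0'(q)\,dp\,dq\ra$ by at most $C\cD/\ell$. It remains to estimate $\la\int\Theta W\,dp\ra$ for fixed $q$.

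Let $Q_j=Q(j\ell,4\ell)$, and let $\zeta_j(p)$ be the piecewise linear partition of unity with nodes $j\ell$. Let $U_j(t)$ be the mean of $u_1$ over $Q_j$. Put
\[
\cA_j(v)=\int_{Q_j}|\nabla v|^2+\int_{\gamma^-\cap\partial Q_j}\alpha|v|^2,\qquad\cE_j^2=\ell+\cA_j(u)+\int_{Q_j}|\nabla T|^2 .
\]
Then $\sum_j\la\cE_j^2\ra\le C\cD$ and $1\le\cE_j\le\ell^{-\frac12}\cE_j^2$. We test \eqref{AD} with $\rho(x_1-p,z-q)$ and use \eqref{normal} and \eqref{poinc}. For $|p-j\ell|\le\ell$ this gives
\begin{equation}\label{Theta}
(\partial_t+U_j\partial_p)\Theta=O^*(\cE_j).
\end{equation}
Furthermore $|\Theta|\le1$, $\partial_p\Theta=O^*(1)$ and $W=O^*(E(u,Q_j))$.

Let $\mu_j^2$ be the minimum of $\cA_j(g)$ over real admissible $g$ in $Q_j$ with $\bar g_1=1$. It does not depend on time, and
\begin{equation}\label{mu}
\mu_j|U_j|\le\cA_j(u)^{\frac12}\le\cE_j .
\end{equation}
We call $j$ \emph{slow} if $\mu_j>\theta$, and \emph{fast} otherwise.

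\medskip
\textbf{Step 3: Slow boxes.} For slow $j$, \eqref{poinc}, \eqref{Theta} and \eqref{mu} give
\begin{equation}\label{slow}
(S+E)(u,Q_j)\le C\theta^{-1}\cA_j(u)^{\frac12},\qquad\partial_t\Theta=O^*(\cE_j/\theta).
\end{equation}
Let a tilde denote the time average over $(t,t+\theta^2)$. Moving this average onto $\Theta$, we find
\[
|\la\Theta(W-\widetilde W)\ra|\le\theta^2\la|\partial_t\Theta|^2\ra^{\frac12}\la W^2\ra^{\frac12}+o(1)=O^*\big(\theta\la\cE_j^2\ra\big)+o(1).
\]
At almost every time, $\tilde u$ is a real solution with force
\[
f=\Ra\,\delta^3\,\widetilde Te_2-\frac1\Pra\Big(\frac{u(t+\theta^2)-u(t)}{\theta^2}+\widetilde{u\cdot\nabla u}\Big).
\]
Choose a maximal $\ell_1/32$-separated set of slow nodes, and consider the boxes $\hat Q$ of size $\ell_1$ centred at these nodes. They have bounded overlap. Define $\hat\cE$ like $\cE_j$, with $\hat Q$ and $\ell_1$ in place of $Q_j$ and $\ell$. Then $\sum\la\hat\cE^2\ra\le C\cD$ and $\hat\cE\le\ell_1^{-\frac12}\hat\cE^2$.

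By \eqref{chain} and \eqref{slow}, $S(u,\hat Q)\le C\ell_1\hat\cE/\theta$. Using $\|u\cdot\nabla u\|_{3/2}\le\|u\|_6\|\nabla u\|_2$ on $\hat Q$, we obtain
\[
\la F(\hat Q)\ra\le\frac{C\ell_1^3}{R\theta^3}\la\hat\cE^2\ra+o(1)\le C\ell_1^{-\frac12}\la\hat\cE^2\ra+o(1),
\]
provided $k_3\ge3k_1+4k_2$. We apply \eqref{decay1} in each $\hat Q$, with small boxes of size $8\ell$, and pass to the $Q_j$ by Lemma \ref{lem:cacc}. This gives
\[
\sum_{j\text{ slow}}\la X_2(\tilde u,Q_j)\ra\le C\ell_1^{\nu_0-\frac12}\cD+o(1).
\]
Now $\widetilde W=O^*(E(\tilde u,Q_j))$ and $E^2=X_2\,(S+E)$. By \eqref{slow} and the Cauchy-Schwarz inequality we conclude
\begin{equation}\label{slowtotal}
\sum_{j\text{ slow}}\Big\la\int\zeta_j\Theta W\,dp\Big\ra=O^*\Big(\theta+\theta^{-\frac12}\ell_1^{\frac{\nu_0}2-\frac14}\Big)\cD+o(1).
\end{equation}

\medskip
\textbf{Step 4: A test function for fast boxes.} Fix a fast $j$. We add to the minimizer for $\mu_j$ an element of the closure of the test fields, given by the Lax-Milgram lemma, so that the sum $g=\curl G$ is a solution in $Q_j$ with zero force. Then
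\[
\cA_j(g)^{\frac12}+|\bar g_1-1|\le C\mu_j .
\]
Let $s=s_j$ be the mean of $h'$ over $Q_j$, and let $z_j=x_2-h(j\ell)-s(x_1-j\ell)$. By \eqref{poinc}, the Sobolev and Morrey inequalities, and $G=0$ on $\gamma^-$,
\begin{equation}\label{G}
\|\nabla(G-z_j)\|_{L^4(Q_j)}\le C\ell^{\frac12}\mu_j,\qquad|G-z_j|+|z-z_j|\le C\ell\mu_j\quad\text{in }Q_j .
\end{equation}

We next construct a kernel for the straight line $x_2=sx_1$. From $\rho(x_1,x_2-sx_1-q)$ subtract its mirror image in this line. Apply the tangential derivative $\partial_1+s\partial_2$ and convolve with the fundamental solution $\frac1{8\pi}|x|^2\log|x|$ of $\Delta^2$. The derivatives of order $i\ge0$ of the result are $O(|x|^{-i})$ for $|x|\ge C$, because the mixed tangential-normal derivative of the fundamental solution is homogeneous of degree zero. Finally, multiply by a standard radial cutoff at scale $\ell$, supported in $|x|<\ell/(1+L)$.

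We write the resulting function as $\phi_s(x_1,x_2-sx_1)$. It is odd across the line, and $\phi_s$ is supported in $(-\ell,\ell)^2$. The derivatives of $\phi_s$ up to order four, and $\partial_s\phi_s$, are $O^*(1)$. Above the line,
\begin{equation}\label{kernel}
\Delta^2\big[\phi_s(x_1,x_2-sx_1)\big]=(\partial_1\rho)(x_1,x_2-sx_1-q)+O(\ell^{-4}).
\end{equation}
For $|p-j\ell|\le\ell$ define
\[
\varphi_{j,p}=\phi_s(x_1-p,G(x)),\qquad\varphi^0=\phi_s(x_1-p,z_j).
\]
On $\gamma^-$ we have $\varphi_{j,p}=0$ and $|\nabla\varphi_{j,p}|=O^*(|g|)$. By \eqref{G}, $\curl\varphi_{j,p}$ is a test field in $Q_j$, and $\|\nabla^2(\varphi_{j,p}-\varphi^0)\|_{L^2(Q_j)}=O^*(\theta)$.

Put $u^\circ=u-U_jg=\curl\psi^\circ$. By \eqref{mu} and \eqref{poinc}, $\cA_j(u^\circ)^{\frac12}+S(u^\circ,Q_j)\le C\cE_j$. Extend $\psi^\circ$ to the plane with the corresponding scaled $H^2$ bound. Then $|\psi^\circ|\le C\ell\cE_j$, and the $C^{1/2}$-seminorm of $\psi^\circ$ is $O^*(\cE_j)$. Since $g$ has zero force,
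\[
\cA(u,\curl\varphi_{j,p})=\cA(u^\circ,\curl\varphi_{j,p})=2\int_{z_j>0}\D\curl\psi^\circ:\D\curl\varphi^0+O^*(\theta^{\frac12}\cE_j).
\]
Indeed, the friction term is $O^*(\theta\cE_j)$, and on the relevant supports the two domains differ by a set of area $O^*(\theta)$.

We integrate by parts twice. As $\varphi^0$ is odd, its only nonzero second derivative on $\{z_j=0\}$ is the mixed tangential-normal one, which multiplies the tangential derivative of $\psi^\circ$. After an integration by parts along the line, all boundary terms thus have the form $\psi^\circ\nabla^3\varphi^0$. They are $O^*(\theta^{\frac12}\cE_j)$ by \eqref{G}, because $\psi^\circ$ vanishes on $\gamma^-$. In the bulk term $\int\psi^\circ\Delta^2\varphi^0$ we insert \eqref{kernel} and replace $z_j$ by $z$. The outcome is
\begin{equation}\label{visc}
\cA(u,\curl\varphi_{j,p})=-\partial_p\psi^\circ_\rho+O(\cE_j/\ell)+O^*(\theta^{\frac12}\cE_j).
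\end{equation}

\medskip
\textbf{Step 5: The flux through fast boxes.} With $\omega=\partial_1u_2-\partial_2u_1$, let
\[
Z_j(p,t)=\int u\cdot\curl\varphi_{j,p}=\int\omega\,\varphi_{j,p}=O^*(\cE_j).
\]
We test \eqref{NS} with $\curl\varphi_{j,p}$. The nonlinear term is $\int(u\cdot\nabla u)\cdot\curl\varphi_{j,p}=-\int\omega\,u\cdot\nabla\varphi_{j,p}$. Since $g\cdot\nabla G=0$,
\[
(u\cdot\nabla+U_j\partial_p)\varphi_{j,p}=(u_1-U_j)\,\partial_1\phi_s+(u^\circ\cdot\nabla G)\,\partial_2\phi_s ,
\]
and the right-hand side is $O^*(\cE_j)$ in $L^2$, however large $U_j$ is. Therefore
\[
\Pra^{-1}(\partial_t+U_j\partial_p)Z_j=-\cA(u,\curl\varphi_{j,p})+O^*(\cE_j^2/R).
\]
We combine this with \eqref{visc} and $W=-\partial_p\psi^\circ_\rho-U_j\partial_pG_\rho$. Since $z_\rho=q$, we get
\begin{equation}\label{displ}
W=-(\partial_t+U_j\partial_p)\Xi_j+O(\cE_j/\ell)+O^*\big((\theta^{\frac12}+R^{-1})\cE_j^2\big),
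\end{equation}
where
\[
\Xi_j=(G-z)_\rho+\Pra^{-1}Z_j=O^*(\theta+\cE_j/R).
\]
Up to small errors, the normal velocity is thus the material derivative of a small displacement. We multiply \eqref{displ} by $\zeta_j\Theta$, integrate by parts in $t$ and $p$, and use \eqref{Theta}. Since $\Xi_j$ is bounded in time,
\[
\Big\la\int\zeta_j\Theta W\,dp\Big\ra=\Big\la\int\zeta_j'\,U_j\Xi_j\Theta\,dp\Big\ra+\Big(O(\ell^{-\frac12})+O^*(\theta^{\frac12}+R^{-1})\Big)\la\cE_j^2\ra+o(1).
\]

It remains to sum the terms containing $\zeta_j'$. We have $G-z=\int_0^z(g_1-1)\,dz'$. The trace estimate stated after \eqref{poinc}, together with \eqref{mu}, gives
\[
|U_j|\int|\zeta_j'|\,|(G-z)_\rho|\,dp\le C\mu_j|U_j|\le C\ell^{-\frac12}\cE_j^2 .
\]
For the part with $Z_j$ we use a cancellation. On $(j\ell,(j+1)\ell)$ we have $\zeta_j'=-\zeta_{j+1}'$. With $\cE=\cE_j+\cE_{j+1}$, the overlap of the boxes gives $|U_j-U_{j+1}|\le C\cE$. If both indices are fast, \eqref{G} shows that $s_j-s_{j+1}$ and $\varphi_{j,p}-\varphi_{j+1,p}$ are $O^*(\mu_j+\mu_{j+1})$. Then \eqref{mu} yields
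\[
U_jZ_j-U_{j+1}Z_{j+1}=O^*(\cE^2).
\]
If only one index is fast, then $|U_j|+|U_{j+1}|\le C\cE/\theta$, so the single term present is $O^*(\cE^2/\theta)$. Altogether,
\begin{equation}\label{fasttotal}
\sum_{j\text{ fast}}\Big\la\int\zeta_j\Theta W\,dp\Big\ra=\Big(O(\ell^{-\frac12})+O^*\big(\theta^{\frac12}+(R\theta)^{-1}\big)\Big)\cD+o(1).
\end{equation}
Because $\nu_0<\frac12$, we can choose $k_1$, then $k_2$, then $k_3$ so that every $O^*$-term in \eqref{slowtotal} and \eqref{fasttotal} is at most $C\ell^{-\frac12}$. This proves \eqref{goal} and the theorem.\qed

\subsection{A background field adapted to the flow}
For Theorem \ref{thm2} we cannot afford to lose powers of the ratio of scales. We use instead a background field that follows the level curves of the $\cH$-norm of the stream function wherever the fluid slides.

\begin{proposition}\label{prop:eta}
Let $v=\curl\psi\in H^1(\Omega;\cH^2)$ be admissible in every box, and let $\delta\le r_0/8$ divide $\Gamma$. There is a real function $\eta$ as in Proposition \ref{prop:flux} such that $\|\nabla\eta\|_2^2\le C/\delta$ and
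\[
\int_\Omega|v\cdot\nabla\eta|\le C\delta\Lambda^3\Big(\sup_{\delta\le\rho\le r_0}\cX(\rho)+\|\nabla v\|_2\Big),\qquad\Lambda=\log\frac1\delta .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cacc}, any $\rho/4$-separated points $a_i$ satisfy
\begin{equation}\label{discrete}
\sum_iX(Q(a_i,\rho))\le C\cX(2\rho).
\end{equation}
For $1\le j\le\Gamma/\delta$ let $Q_j=Q(j\delta,\delta)$ and $S_j=S(Q_j)$. We divide the indices into consecutive blocks. The first block starts at $j_1=1$, and $j_{k+1}$ is the first $j>j_k$ with $S_j\notin[S_{j_k}/2,2S_{j_k}]$. For $j$ in the $k$-th block put $S_j^*=S_{j_k}$.

\medskip
\textbf{Step 1: Local profiles.} Call $j$ \emph{sliding} if $E(Q_j)<\theta S_j$, where $\theta=\theta(L)$ is small. Since $\psi=\int_0^zv_1\,dz'$, \eqref{poinc} and the trace estimate give, for sliding $j$,
\[
|\psi|\ge z|\bar v_1|-C\delta E(Q_j)\ge c_0\delta S_j\qquad\text{on }Q_j\cap\{z\ge\delta/2\}.
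\]
We define on $Q_j$
\[
\eta_j=\Big(1-\frac{2|\psi|}{c_0\delta S_j^*}\Big)_+\quad\text{if $j$ is sliding},\qquad\eta_j=\Big(1-\frac{2z}\delta\Big)_+\quad\text{otherwise}.
\]
In both cases $\eta_j=1$ on $\gamma^-$, $\eta_j=0$ for $z\ge\delta/2$, and $\int_{Q_j}|\nabla\eta_j|^2\le C$. We claim that
\begin{equation}\label{localcost}
\int_{Q_j}|v\cdot\nabla\eta_j|\le C\delta X(Q_j).
\end{equation}
If $j$ is not sliding, the integral is at most $C\delta S_j$, and $S_j\le CX_2(Q_j)$. If $j$ is sliding, write $\psi=\xi G+\Pi_\xi\psi$ with $G$ real and $\xi$ optimal for $X_1(Q_j)$. We insert this in $v=\curl\psi$ and in $\nabla|\psi|=(\psi/|\psi|,\nabla\psi)_\cH$. The term containing $\curl G\cdot\nabla G$ vanishes, so
\[
\big|v\cdot\nabla|\psi|\big|\le2|v|\,|\Pi_\xi v| .
\]
Now \eqref{localcost} follows from the Cauchy-Schwarz inequality.

\medskip
\textbf{Step 2: Gluing.} Let $\zeta_j(x_1)$ be the piecewise linear partition of unity with nodes $j\delta$. Set $\eta=\sum\zeta_j\eta_j$ for $z<\delta$, and $\eta=0$ elsewhere. Then $\|\nabla\eta\|_2^2\le C/\delta$.

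On $Q_j\cap Q_{j+1}$, the derivatives of the partition of unity contribute at most $C\delta\min\{S_j,S_{j+1}\}$ to $\int|v\cdot\nabla\eta|$. They contribute nothing if both indices are sliding and belong to the same block, since then $\eta_j=\eta_{j+1}$. If one index is not sliding, the contribution is at most $C\delta(X(Q_j)+X(Q_{j+1}))$. In the remaining case there are at least two blocks, and $j+1$ (read cyclically) starts one of them. With \eqref{discrete} and \eqref{localcost} we obtain
\[
\int_\Omega|v\cdot\nabla\eta|\le C\delta\cX(2\delta)+C\delta\sum_kJ_k,\qquad J_k=\max\{S_{j_k},S_{j_{k+1}}\},
\]
where $k$ runs over all blocks but the last.

\medskip
\textbf{Step 3: The jumps.} By construction, $J_k\le2|S_{j_k}-S_{j_{k+1}}|$. Let $d_k=(j_{k+1}-j_k)\delta$. At most $C$ blocks have $d_k>r_0/8$, and for these \eqref{chain} gives $J_k\le C\Lambda\|\nabla v\|_2$.

For any other block choose a dyadic $\rho$ with $2d_k\le\rho<4d_k$. The box $Q=Q(j_k\delta,\rho)$ contains $Q_{j_k}$ and $Q_{j_{k+1}}$. By \eqref{chain}, first $J_k\le C\Lambda E(Q)$ and then $S(Q)\le C\Lambda E(Q)$. Hence $J_k\le C\Lambda^2X_2(Q)$. The centres that belong to the same $\rho$ are $\rho/4$-separated, and there are at most $C\Lambda$ values of $\rho$. So \eqref{discrete} completes the proof.
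\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We may assume $\eps\le\frac12$. Set $\nu=\eps/4$ and take $\vartheta$ from Lemma \ref{lem:step}. Let $B$ denote the bracket in \eqref{main}. By Lemma \ref{lem:energy} we may assume $B\le\Ra^{\frac12}$, which implies $P\ge1$. We may also assume $Y:=\cN/B\ge1$.

Take $v$ and $f_0$ from Lemma \ref{lem:inertia}, and define
\[
\varpi(t)=1+\frac{\|\nabla v(t)\|_2}{\la\|\nabla v\|_2\ra}+\frac{\|f_0(t)\|_2}{\la\|f_0\|_2\ra},\qquad|g|_\cH^2=\la g^2/\varpi\ra .
\]
Thus $\cH$ is a weighted $L^2$ space on $(0,t_*)$. Since $\la\varpi\ra\le3$, we have $\la|g|\ra\le\sqrt3\,|g|_\cH$. The field $v$ is an $\cH$-valued solution in every box, with force $\Ra\,Te_2+f_0$. By the choice of the weight,
\[
|T|_\cH\le1,\qquad\|\nabla v\|_{L^2(\Omega;\cH)}\le\la\|\nabla v\|_2\ra,\qquad\|f_0\|_{L^2(\Omega;\cH)}\le\la\|f_0\|_2\ra .
\]
We use the function $\eta$ of Proposition \ref{prop:eta} in Proposition \ref{prop:flux}. The difference $u-v$ contributes at most $C\|\nabla\eta\|_2\le C/\delta$. With \eqref{decay2} and $\Lambda^3\le C\delta^{-\nu}$ we find
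\begin{equation}\label{final}
\cN\le\frac C\delta+C\delta^{1-2\nu}\Big((\ell^{-\frac12}+\delta^{-\frac14})\sqrt D+\Ra\,\ell+\ell^{\frac12}\la\|f_0\|_2\ra\Big),\qquad D=\Ra\,BY .
\end{equation}
For a small constant $c_1$ we choose
\[
\ell=\frac{r_0\Ra}{B^3}\le r_0,\qquad\frac{c_1}2\le\delta B\,\Ra^\eps\le c_1,
\]
with $\delta$ dividing $\Gamma$. Then $\ell^{-\frac12}\sqrt D\le CB^2\sqrt Y$. From $B\ge\Ra^{\frac25}$ we get
\[
\Ra\,\ell\le B^2,\qquad\delta^{-\frac14}\sqrt D\le(\delta B)^{-\frac14}B^2\sqrt Y .
\]
The other two terms in the definition of $B$ give $\ell\sqrt{\Ra/P}\le1$ and $\ell\sqrt D/P\le\sqrt Y$. By Lemma \ref{lem:inertia}, therefore, $\ell^{\frac12}\la\|f_0\|_2\ra\le C\Ra^\nu B^2Y$. Since $\delta\ge c_1/(2\Ra)$ and $3\nu=\frac34\eps$, inequality \eqref{final} becomes
\[
\cN\le\frac C\delta+C\delta^{-2\nu}\Ra^\nu(\delta B)^{\frac34}\cN\le\frac C\delta+Cc_1^{\frac12}\cN .
\]
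For small $c_1$ the last term is absorbed, and $\cN\le C\Ra^\eps B$.\qed

\section{Notation}
\begin{itemize}
\item $h=h^-$, $z=x_2-h(x_1)$, and $\curl\psi=(\partial_2\psi,-\partial_1\psi)$.
\item $\cA$ is the dissipation form, including friction, and $A$ is the Stokes operator.
\item $\la\cdot\ra$ is the average over $(0,t_*)$, and $\cN=\la\|\nabla T\|_2^2\ra$.
\item $S$, $E$, $m$, $F$, $X$ and $\cX$ are defined in Section \ref{sec:local}.
\item $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, unless another domain is indicated.
\end{itemize}

\section{Appendix}
We prove the estimate at a straight wall that was used in Lemma \ref{lem:linear}. Its only boundary condition, apart from impermeability, is that the wall does no positive work on the fluid. The argument is a form of Kato's inequality. Let $B_r$ be the disc of radius $r$ about the origin, $B_r^+$ its upper half, and $I=(-1,1)\times\{0\}$.

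\begin{lemma}\label{lem:flat}
Let $\psi$ be biharmonic in $B_1^+$, with $\|\psi\|_{H^2}\le1$ and $\psi=0$ on $I$. Suppose that
\begin{equation}\label{passive}
\int_{B_1^+}\D\curl\psi:\D\curl(\zeta\psi)\le0\qquad\text{for all }0\le\zeta\in C_c^\infty(B_1).
\end{equation}
Then $\int_{-1/4}^{1/4}|\nabla^2\psi|\,dx_1\le C\log(1/x_2)$ for $0<x_2<\frac14$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $V$ be harmonic in $B_1^+$ with $V-\partial_2\psi\in H_0^1$, so that $\|V\|_{H^1}\le C$. Interior estimates bound $x_2\nabla^2V$ in $L^2(B^+_{7/8})$ by $C\|\nabla V\|_2$. Hence $x_2V$ is a biharmonic function in $H^2(B_{7/8}^+)$. By the same estimate it is the $H^2$-limit of $x_2V^\eps$, where $V^\eps=V(\cdot+\eps e_2)$.

It follows that $\phi=\psi-x_2V$ is biharmonic with $\phi=\partial_2\phi=0$ on $I\cap B_{7/8}$. By boundary regularity for the Dirichlet problem, $\phi$ is smooth on $\overline{B_{3/4}^+}$ with $|\nabla^2\phi|\le C$.

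Let $\zeta$ be supported in $B_{3/4}$. Since $\psi$ vanishes on the straight segment $I$, twice the integral in \eqref{passive} equals $\int\Delta\psi\,\Delta(\zeta\psi)$. By Green's formula this is
\[
-\lim_{\eps\to0}\int_I(2\partial_2V^\eps+\Delta\phi)\,\zeta V=2\int_{B_1^+}\nabla V\cdot\nabla(\zeta V)-\int_I\Delta\phi\,\zeta V .
\]
Extending $V$ evenly across $I$, we obtain
\begin{equation}\label{kato}
\int_{B_1}\nabla V\cdot\nabla(\zeta V)\le C\int_I\zeta|V|\qquad\text{for }0\le\zeta\in C_c^\infty(B_{3/4}).
\end{equation}
In particular $\Delta V^2\ge-C|V|\,\sigma_I$, where $\sigma_I$ is length measure on $I$. The logarithmic potential of $|V|\sigma_I$ is bounded, because $V\in L^2(I)$. So $V^2$ is subharmonic up to a bounded function, and $|V|\le C$ on $B_{2/3}$. By approximation, \eqref{kato} then holds for all bounded nonnegative $\zeta\in H^1$ with compact support in $B_{2/3}$.

We replace $\zeta$ by $\zeta V_+/(V^2+\eps^2)$. Since $s\mapsto s_+^2/(s^2+\eps^2)$ is nondecreasing, the term containing $|\nabla V|^2$ can be dropped. Letting $\eps\to0$ gives $\Delta V_+\ge-C\sigma_I$, and the same holds for $V_-$. The distributions $\Delta V_\pm+C\sigma_I$ are thus nonnegative measures, and testing with a fixed cutoff bounds their masses on $B_{1/2}$ by $C$.

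Therefore $\Delta V$ is, in $B_{1/2}$, a measure $\mu$ supported on $I$ with total variation at most $C$. For $|x_1|<\frac14$ and $0<x_2<\frac14$, the potential representation of $V$ gives
\[
|\nabla^2\psi(x)|\le C\big(1+|\nabla V|+x_2|\nabla^2V|\big)\le C+C\int\frac{d|\mu|(y)}{|x-y|}.
\]
Integrating in $x_1$ proves the lemma.
\end{proof}

\end{document}
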